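# A Galerkin proof of local well-posedness for free-boundary ideal MHD with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local well-posedness theorem of Gu, Luo and Zhang for free-boundary incompressible ideal MHD with surface tension. The solution is the limit of one sequence of ordinary differential equations. The proof uses no artificial viscosity, iteration, vorticity equation or paradifferential calculus. Two bounds in the theorem as originally stated are false. We give counterexamples and prove corrected bounds. In particular, we prove the full energy estimate for exactly those data in the original class for which it can hold.

## 1. Introduction

### 1.1 The problem

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T^2\times(0,1)$, with top $\Gamma$ and bottom $\Gamma_0$. We write $\|\cdot\|_s$ for $H^s$ norms in three dimensions and $|\cdot|_s$ for the norm of $H^s(\Gamma)=H^s(\mathbb T^2)$. Fix $\sigma>0$. The flow map $\eta$, velocity $v$, total pressure $q$ and magnetic field $b=b_0\cdot\nabla\eta$ satisfy

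$$
\begin{gathered}
\eta_t=v,\qquad v_t-b_0\cdot\nabla b+(\nabla\eta)^{-T}\nabla q=0,\qquad \operatorname{tr}\big(\nabla v\,(\nabla\eta)^{-1}\big)=0\quad\text{in }\Omega,\\
q=\sigma\mathcal H\circ\eta\ \text{ on }\Gamma,\qquad v^3=0\ \text{ on }\Gamma_0,\qquad (\eta,v)|_{t=0}=(\mathrm{Id},v_0),
\end{gathered}\tag{1}
$$

where $\mathcal H$ is the mean curvature of $\eta(t,\Gamma)$.

The data are *admissible* if $v_0,b_0\in H^{9/2}(\Omega)$ are divergence free, $v_0^3=0$ on $\Gamma_0$, and $b_0^3=0$ on $\Gamma_0\cup\Gamma$. The initial pressure $q_0$ is defined by

$$-\Delta q_0=\partial_iv_0^j\,\partial_jv_0^i-\partial_ib_0^j\,\partial_jb_0^i,\qquad q_0|_\Gamma=0,\qquad \partial_3q_0|_{\Gamma_0}=0 .$$

A solution is *strong* if $\eta,v,b,q\in L^\infty(0,T;H^{9/2})$. Bounds in time are understood in the sense of $L^\infty$.

Let $\bar\partial=(\partial_1,\partial_2)$, and let $\Pi$ be the projection onto the normal of $\eta(t,\Gamma)$. The energy of Gu, Luo and Zhang [4] is

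$$E=E_*+\|\partial_t^3v\|_{3/2}^2+|\bar\partial(\Pi\partial_t^3v)|_0^2+\|\partial_t^4v\|_0^2,$$

where

$$
\begin{aligned}
E_*={}&\|\eta\|_{9/2}^2+\sum_{j=0}^2\Big(\|\partial_t^jv\|_{9/2-j}^2+|\bar\partial(\Pi\bar\partial^{3-j}\partial_t^jv)|_0^2\Big)\\
&+\sum_{j=0}^3\|\partial_t^jb\|_{9/2-j}^2+\|\partial_t^4b\|_0^2+|\bar\partial(\Pi\bar\partial^3b)|_0^2 .
\end{aligned}
$$

A solution with bounded $E_*$ is strong, since (1) then bounds $\nabla q$ in $H^{7/2}$ and $q|_\Gamma$ in $L^\infty$.

For admissible data with $v_0|_\Gamma\in H^5$, Theorem 1.1 of [4] makes three assertions.

- **(A)** There is a unique strong solution on some interval $[0,T]$, with $q(0)=q_0$.
- **(B)** On this interval, $E$ is bounded in terms of $\|v_0\|_{9/2}$, $\|b_0\|_{9/2}$ and $|v_0|_5$.
- **(C)** The quantity $|\eta|_5+|v|_5$ is bounded on some interval $[0,T_1]$.

### 1.2 Results

**Theorem 1.** *Let $5\le r\le 11/2$, and let the data be admissible with*

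$$\|v_0\|_{9/2}+\|b_0\|_{9/2}+|v_0^3|_r\le R .$$

*There are $T,C>0$, depending only on $\sigma,r,R$, such that (1) has a strong solution on $[0,T]$. It is unique on every $[0,T']\subset[0,T]$, and $q(0)=q_0$. The free surface is a graph $x_3=1+h(t,x_1,x_2)$, and*

$$E_*+\|\partial_t^3v\|_{r-4}+|h|_{r+3/2}+|h_t|_r\le C\quad\text{on }[0,T].$$

*If $r=11/2$, then also $E\le C$ on $[0,T]$.*

The case $r=5$ contains (A). Theorem 1 does not contain (B) and (C) as stated, because they are false.

**Theorem 2.**

*(a) Let the data be admissible with $v_0^3|_\Gamma\in H^5$. If a solution has bounded $E$ on some interval $[0,T']$, then $v_0^3|_\Gamma\in H^{11/2}$. In particular, (B) fails for some of the data allowed in [4].*

*(b) There are admissible data with $v_0=0$ whose solution satisfies $v(t)|_\Gamma\notin H^5$ for all $0<t<1/2$. Hence (C) fails.*

Thus, for the data of [4], $E$ is bounded near $t=0$ if and only if $v_0^3|_\Gamma\in H^{11/2}$. The replacement for (C) is that, in the graph parametrization, the surface stays in $H^{13/2}$ and its normal velocity stays in $H^5$.

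### 1.3 Previous work and what is new

Luo and Zhang [10] proved a priori estimates for (1). We know of three existence proofs for this problem or its close relatives.

- Gu, Luo and Zhang [4] follow Coutand and Shkoller [2]. They use tangential smoothing, artificial viscosity and weighted energies. Their construction has four nested limits: Galerkin approximation, penalization, Picard iteration and vanishing viscosity.
- Li and Li [8] treat the two-phase problem in $H^s$ for integers $s\ge6$, and indicate the changes for one phase. They paralinearize the surface equation and iterate on the surface, vorticity and current, using div–curl systems.
- Liu and Xin [9] treat general plasma–vacuum interfaces with fields in $H^{3k/2}$. They prove existence for integers $k\ge2$ and uniqueness for $k\ge3$. Following Shatah and Zeng [13], they couple an evolution equation for the curvature to the current–vorticity system. Their geometry is more general than ours, and they need no extra regularity of the normal velocity. Their theorem does not include a bound for $E$.

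Recently, Luo and Yang [11] proved $H^3$ a priori estimates in general domains.

The new contributions here are the construction and the corrections to the statement. We drop the divergence and kinematic constraints, define the pressure by a Neumann problem, and truncate in frequency. Two energy estimates control the resulting ODE: one for a scalar equation on $\mathbb T^2$, and one for a transport equation on a torus. In the limit, the constraints follow from homogeneous transport equations. As in [4], the initial surface is flat, and our proof uses this.

Several ingredients are known. The second-order equation for the surface is that of Sun, Wang and Zhang [14]. Dropping constraints and recovering them later is a classical device for the Euler equations in a fixed domain [1, 6]. Trading time derivatives for space derivatives through the curvature is used in [2, 12]. Our uniqueness proof is a relative energy argument in the spirit of [3, 5].

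### 1.4 Standard tools

We use the Sobolev embedding, compactness, trace, extension and interpolation theorems, and regularity for the Laplacian in the flat slab. In dimension at most three, smooth functions act on $H^m$ for $m\ge2$, and

$$\|f_1f_2\|_{H^m}\lesssim\|f_1\|_{H^{\max(m,2)}}\|f_2\|_{H^m}\qquad(m\ge0).\tag{2}$$

On a three-dimensional torus, the Kato–Ponce commutator estimate [7] and an integration by parts give

$$|(W\cdot\nabla Y,Y)_{H^{9/2}}|\lesssim\|W\|_{9/2}\|Y\|_{9/2}^2 .\tag{3}$$

No result about free-boundary problems is used.

## 2. A system without constraints

Let $u,B,p$ be the Eulerian velocity, magnetic field and total pressure in $\Omega_t=\{0<x_3<1+h\}$. Put

$$N=(-\nabla h,1),\qquad \kappa=-\operatorname{div}\frac{\nabla h}{|N|}=-a:\nabla^2h,\qquad Lf=-\operatorname{div}(a\nabla f).$$

Here $a=a(\nabla h)$ is the Hessian of $\sqrt{1+|\cdot|^2}$ at $\nabla h$. Note that $\kappa_t=Lh_t$. In the Elsässer variables $z_\pm=u\pm B$, the Eulerian form of (1) is

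$$
\begin{gathered}
\partial_tz_\pm+z_\mp\cdot\nabla z_\pm+\nabla p=0,\qquad \operatorname{div}z_\pm=0\quad\text{in }\Omega_t,\\
z_\pm\cdot N=h_t,\quad p=\sigma\kappa\quad\text{on the top},\qquad z_\pm^3=0\quad\text{on the bottom}.
\end{gathered}\tag{4}
$$

Let $\bar h$ be harmonic in $\Omega$, equal to $h$ on $\Gamma$ and to $0$ on $\Gamma_0$. We always assume $|h|_6<\delta$, where $\delta$ is a small absolute constant. Then $\Phi(t,y)=y+\bar h(t,y)e_3$ maps $\Omega$ diffeomorphically onto $\Omega_t$. Define

$$G=(\nabla\Phi)^{-1},\qquad J=\det\nabla\Phi,\qquad A=JGG^T,\qquad \nabla^h=G^T\nabla .$$

Our unknowns are $h$, $Z_\pm=z_\pm\circ\Phi$ and $Q=p\circ\Phi$. Set

$$W_\pm=G(Z_\pm-\Phi_t),\qquad g=J\,\nabla^h_iZ_+^j\,\nabla^h_jZ_-^i,\qquad \zeta_\pm=(Z_\pm^1,Z_\pm^2)|_\Gamma,$$

$$\mathcal D=\partial_t^2+(\zeta_++\zeta_-)\cdot\nabla\partial_t+(\zeta_+\otimes\zeta_-):\nabla^2 .$$

We omit the subscript $\pm$ in estimates. Consider the system

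$$\partial_tZ_\pm+W_\mp\cdot\nabla Z_\pm+\nabla^hQ=0\quad\text{in }\Omega,\tag{5}$$

$$-\operatorname{div}(A\nabla Q)=g,\qquad (A\nabla Q)^3|_\Gamma=-\mathcal Dh,\qquad (A\nabla Q)^3|_{\Gamma_0}=0,\qquad Q|_\Gamma=\sigma\kappa,\tag{6}$$

with initial data $h=0$, $h_t=v_0^3|_\Gamma$ and $Z_\pm=v_0\pm b_0$.

**Lemma 3.** *For admissible data, a classical solution of (5)–(6) with $\nabla^hZ_\pm\in C^1([0,T]\times\overline\Omega)$ gives a solution of (4).*

*Proof.* On $\Gamma$ put $e_\pm=Z_\pm\cdot N-h_t$. There $W_\pm=(\zeta_\pm,e_\pm/J)$ and $(A\nabla Q)^3=N\cdot\nabla^hQ$. The product rule and (5)–(6) give

$$
\begin{aligned}
(\partial_t+\zeta_\mp\cdot\nabla)e_\pm&=N\cdot(\partial_t+\zeta_\mp\cdot\nabla)Z_\pm-\mathcal Dh\\
&=-J^{-1}(N\cdot\partial_3Z_\pm)\,e_\mp .
\end{aligned}
$$

Since $e_\pm(0)=0$, Gronwall's inequality gives $e_\pm=0$. The same computation on $\Gamma_0$, with $h$ replaced by $0$, gives $Z_\pm^3=0$ there. Hence the flows of $z_\pm$ carry $\Omega$ onto $\Omega_t$.

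Equation (5) is the first equation of (4), and (6) gives $-\Delta p=\partial_iz_+^j\partial_jz_-^i$. Taking the divergence, we obtain $(\partial_t+z_\mp\cdot\nabla)\operatorname{div}z_\pm=0$. Thus $\operatorname{div}z_\pm=0$. ∎

## 3. The Galerkin system

### 3.1 The Neumann problem

Let $\langle\cdot,\cdot\rangle$ be the $L^2(\Gamma)$ pairing. Define $\psi=S(F,f,k)\in H^1(\Omega)$ by the coercive problem

$$\int_\Omega A\nabla\psi\cdot\nabla\chi+\int_\Gamma\psi\int_\Gamma\chi=\int_\Omega(F\cdot\nabla\chi+f\chi)+\langle k,\chi\rangle\qquad\text{for all }\chi\in H^1(\Omega).\tag{7}$$

Put $S_0k=S(0,0,k)$ and $Mk=(S_0k)|_\Gamma$. If $\psi=S(0,f,k)$ depends on time, differentiating (7) gives

$$\partial_t^j\psi=S\big(-[\partial_t^j,A]\nabla\psi,\ \partial_t^jf,\ \partial_t^jk\big).\tag{8}$$

On any torus, let $P_n$ be the Fourier projection onto frequencies of size at most $n$, and let $V_n$ be its range. All constants below are independent of $n$.

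**Lemma 4.** *If $\delta$ is small, the following hold.*

*(i) For $1\le m\le13/2$,*
$$\|S(F,f,k)\|_m\lesssim\|F\|_{m-1}+\|f\|_{\max(m-2,0)}+|k|_{m-3/2}.$$

*(ii) The operator $M$ is symmetric, and $\langle Mk,k\rangle\simeq|k|_{-1/2}^2$.*

*(iii) For $k\in V_n$,*
$$
\begin{aligned}
|k|_\mu&\lesssim|P_nMk|_{\mu+1}&&(-\tfrac12\le\mu\le5),\\
|k|_{\mu+2}&\lesssim|P_n(a:\nabla^2k)|_\mu+|k|_0&&(0\le\mu\le5),\\
|k|_{\mu+2}&\lesssim|P_nLk|_\mu+|k|_0&&(0\le\mu\le4).
\end{aligned}
$$

*(iv) For a $C^2$ vector field $X=X^1\partial_1+X^2\partial_2$ on $\mathbb T^2$ and $k,l\in H^{1/2}$,*
$$|\langle MXk,l\rangle+\langle Mk,Xl\rangle|\lesssim|X|_{C^2}|k|_{-1/2}|l|_{-1/2}.$$

*Proof.* (i) For $A=I$, this is the usual Neumann estimate when $m=1$ or $m\ge2$, and interpolation gives the rest. In general $\|A-I\|_{11/2}\lesssim\delta$. Move $(I-A)\nabla\psi$ into $F$ and sum a Neumann series, using (2). This also shows that $S$ depends smoothly on $h$.

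(ii) Symmetry follows from (7). For $\psi=S_0k$, equation (7) and the trace theorem give $\langle Mk,k\rangle\simeq\|\psi\|_1^2\simeq|k|_{-1/2}^2$.

(iii) For $h=0$, the operator $M$ is the Fourier multiplier $\coth|\omega|/|\omega|$, with value $1$ at frequency $\omega=0$, and $a=I$. The three bounds are then clear. For general $h$, the Neumann series shows that $M$ changes by $O(\delta)$ as a map $H^\mu\to H^{\mu+1}$. Also $|a-I|_5\lesssim\delta$. These errors can be absorbed.

(iv) By polarization we may take $l=k$. Extend $X$ independently of $y_3$. Put $\psi=S_0k\in H^2$ and $\chi=\partial_i(X^i\psi)$. Since $\int_\Gamma\chi=0$,

$$\langle MXk,k\rangle=\langle Xk,\psi\rangle=-\langle k,\chi\rangle=-\int_\Omega A\nabla\psi\cdot\nabla\chi .$$

The only term containing second derivatives of $\psi$ is

$$-\int_\Omega A\nabla\psi\cdot X\nabla\psi=\frac12\int_\Omega\partial_i(X^iA)\nabla\psi\cdot\nabla\psi .$$

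So the whole expression is $O(|X|_{C^2}\|\psi\|_1^2)$. ∎

### 3.2 The ODE

Regard $\Omega$ as a subset of the torus $\widehat\Omega=\mathbb T^2\times(\mathbb R/2\mathbb Z)$. Fix a linear extension operator $f\mapsto f^\sharp$, bounded from $H^m(\Omega)$ to $H^m(\widehat\Omega)$ for $0\le m\le7$.

We seek $h(t)\in V_n$ on $\mathbb T^2$ and $Z_\pm(t)\in V_n^3$ on $\widehat\Omega$ such that

$$Q=S(0,g,-\mathcal Dh),\qquad P_n(Q|_\Gamma-\sigma\kappa)=0,\tag{9}$$

$$\partial_tZ_\pm+P_n\big[W_\mp^\sharp\cdot\nabla Z_\pm+(\nabla^hQ)^\sharp\big]=0.\tag{10}$$

The initial data are $h=0$, $h_t=P_n(v_0^3|_\Gamma)$ and $Z_\pm=P_n(v_0\pm b_0)^\sharp$. Norms of $Z$ are now taken over $\widehat\Omega$.

The second equation in (9) expresses $P_nMh_{tt}$ as a smooth function of $(h,h_t,Z)$. By Lemma 4(ii), $P_nM$ is invertible on $V_n$. So (9)–(10) is a smooth finite-dimensional ODE on the open set $|h|_6<\delta$, and it has a smooth local solution.

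## 4. Uniform bounds

Let $\mathcal N(t)$ be the sum of the Sobolev norms with the following exponents. We call these the *full norms*.

| | $j=0$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|---|
| $\partial_t^jh$ | $r+\frac32$ | $r$ | $r-\frac32$ | $r-3$ | $r-\frac92$ |
| $\partial_t^jZ$ | $\frac92$ | $\frac72$ | $\frac52$ | $r-4$ | |
| $\partial_t^jQ$ | $r$ | $r-\frac32$ | $r-3$ | | |

Define $\mathcal N_-$ by deleting the last entry of each row and lowering the remaining exponents by $1/2$. We write $\Lambda$ for nondecreasing functions and $C_0$ for constants. Both depend only on $\sigma,r,R$ and may change from line to line.

### 4.1 Counting derivatives

**Lemma 5.** *Let $j\in\{0,1,2\}$ and $U=\partial_t^3h$.*

*(a) We have*
$$\|\partial_t^jQ+S_0\partial_t^{j+2}h\|_{r-3j/2}+|\partial_t^j\kappa+a:\nabla^2\partial_t^jh|_{r-1/2-3j/2}\le\Lambda(\mathcal N_-+\|Z\|_{9/2}).$$
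*Only the norms of $\partial_t^ih$ $(i\le j+1)$, $\partial_t^iZ$ $(i\le j)$ and $\partial_t^iQ$ $(i<j)$ enter the right side.*

*(b) The full norm of $\partial_t^{j+1}Z$ is bounded in terms of the full norms of $\partial_t^ih$ $(i\le j+1)$ and of $\partial_t^iZ,\partial_t^iQ$ $(i\le j)$.*

*(c) We have*
$$\|\partial_t^3Q+S_0\mathcal DU\|_{r-3}+|\partial_t^3\kappa-LU|_{r-7/2}\le\Lambda(\mathcal N).$$

*Proof.* The extension $\bar h$ gains half a derivative over $h$, and traces lose half a derivative. So $\mathcal N$ controls the following exponents.

| $f$ | $f$ | $\partial_tf$ | $\partial_t^2f$ | $\partial_t^3f$ |
|---|---|---|---|---|
| $G,\ J,\ A$ | $r+1$ | $r-\frac12$ | $r-2$ | $r-\frac72$ |
| $Z,\ \Phi_t,\ W$ | $\frac92$ | $\frac72$ | $\frac52$ | |
| $\nabla Z,\ g$ | $\frac72$ | $\frac52$ | $\frac32$ | $r-5$ |
| $\nabla Q,\ \nabla h_t,\ \nabla^2h$ | $r-1$ | $r-\frac52$ | $r-4$ | |
| $\zeta$ | $4$ | $3$ | $2$ | $r-\frac92$ |
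| $a$ | $r+\frac12$ | $r-1$ | $r-\frac52$ | |

Similarly, $\mathcal N_-$ controls the entries with at most two time derivatives, other than $\partial_t^2\nabla Q$, with exponents lowered by $1/2$.

One rule handles all products, including those in the table. When at most three time derivatives are distributed over a product, at most one factor receives more than one. All other factors lie in $H^2$, even with the lowered exponents. By (2), *the product has the smallest exponent among its factors*.

(a) By (8),

$$\partial_t^jQ+S_0\partial_t^{j+2}h=S\big(-[\partial_t^j,A]\nabla Q,\ \partial_t^jg,\ -\partial_t^j(\mathcal Dh-h_{tt})\big).$$

Lemma 4(i) requires the three arguments to have exponents $r-1-\frac{3j}2$, $r-2-\frac{3j}2$ and $r-\frac32-\frac{3j}2$. We use the lowered table, together with $\|Z\|_{9/2}$ when $j=0$.

- The first argument vanishes for $j=0$ and otherwise has exponent $r-\frac{3j}2$.
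- The second has exponents $\frac72,2,1$ for $j=0,1,2$.
- In the third, the factors containing $\zeta$ have exponents at least $4,\frac52,\frac32$ for $j=0,1,2$. Those containing $h$ have exponent at least $r-\frac32-\frac{3j}2$.

These suffice because $r\le11/2$. The curvature term equals $-[\partial_t^j,a]:\nabla^2h$ and has exponent $r-\frac{3j}2$.

(b) Apply $\partial_t^j$ to (10). For $j=0,1,2$, the transport term has exponents $\frac72,\frac52,\frac32$ and the pressure term has exponents $r-1,r-\frac52,r-4$. These suffice because $5\le r\le11/2$.

(c) By (8) and $\kappa_t=Lh_t$,

$$\partial_t^3Q+S_0\mathcal DU=S\big(-[\partial_t^3,A]\nabla Q,\ \partial_t^3g,\ -[\partial_t^3,\mathcal D]h\big),$$

$$\partial_t^3\kappa-LU=-\operatorname{div}\big([\partial_t^2,a]\nabla h_t\big).$$

The arguments of $S$ have exponents $r-4$, $r-5$ and $r-\frac92$, as required. The term $[\partial_t^2,a]\nabla h_t$ has exponent $r-\frac52$. ∎

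### 4.2 The linear surface equation

Write $[U]_\mu=|U|_{\mu+3/2}+|U_t|_\mu$.

**Lemma 6.** *Suppose $\mathcal N_-\le C_0$ on $[0,T]$, where $T\le1$. Let $U(t)\in V_n$ be any smooth solution of*

$$P_n(M\mathcal DU+\sigma LU)=f.\tag{11}$$

*Then, for $-1/2\le\mu\le1$ and $0\le s\le t\le T$,*

$$[U(t)]_\mu\le C_0\Big([U(s)]_\mu+\int_s^t|f|_{\mu+1}\Big).$$

*Proof.* The hypothesis bounds $\zeta$ in $C^2$, $\zeta_t$ and $A_t$ in $L^\infty$, and $a_t$ in $H^2$. By (8), it also bounds the derivative $M_t$ as a map $H^{-1/2}\to H^{1/2}$.

*The case $\mu=-1/2$.* Put $X_\pm=\zeta_\pm\cdot\nabla$. Up to a first-order spatial operator with bounded coefficients,

$$\mathcal D=\partial_t^2+(X_++X_-)\partial_t+\tfrac12(X_+X_-+X_-X_+).$$

Pair (11) with $2U_t\in V_n$, so that $P_n$ drops out. Write $\equiv$ for equality up to an error bounded by $C_0[U]_{-1/2}^2$. We have

$$2\langle MU_{tt},U_t\rangle\equiv\frac d{dt}\langle MU_t,U_t\rangle,\qquad 2\langle LU,U_t\rangle\equiv\frac d{dt}\langle LU,U\rangle .$$

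Lemma 4(iv) gives $\langle MX_\pm U_t,U_t\rangle\equiv0$ and

$$
\begin{aligned}
\langle M(X_+X_-+X_-X_+)U,U_t\rangle&\equiv-\langle MX_-U,X_+U_t\rangle-\langle MX_+U,X_-U_t\rangle\\
&\equiv-\frac d{dt}\langle MX_+U,X_-U\rangle .
\end{aligned}
$$

Set

$$\mathcal E=\langle MU_t,U_t\rangle+\sigma\langle LU,U\rangle-\langle MX_+U,X_-U\rangle+\lambda|U|_0^2 .$$

The third term is bounded in size by $C_0|U|_{1/2}^2\le C_0|U|_0|U|_1$. So we can fix $\lambda\le C_0$ such that $\mathcal E\simeq[U]_{-1/2}^2$. Then $\mathcal E'\equiv2\langle f,U_t\rangle$, and Gronwall's inequality gives the claim.

*The case $\mu=1$, $f=0$.* We have $|\mathcal DU-U_{tt}|_0\le C_0(|U_t|_1+|U|_2)$. Hence (11) and Lemma 4(iii) give

$$|U_{tt}|_{-1/2}\le C_0[U]_1,\qquad |U|_{5/2}\le C_0\big(|U_{tt}|_{-1/2}+|U_t|_1+|U|_2\big).$$

Interpolating $|U|_2$ between $|U|_1$ and $|U|_{5/2}$, we obtain

$$[U]_1\simeq[U_t]_{-1/2}+[U]_{-1/2}.$$

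The function $U_t$ solves (11) with right side

$$-P_n\big(M_t\mathcal DU+M[\partial_t,\mathcal D]U-\sigma\operatorname{div}(a_t\nabla U)\big),$$

whose $H^{1/2}$ norm is at most $C_0[U]_1$. Apply the first case to $U$ and $U_t$, and use Gronwall's inequality.

*The general case.* By interpolation, the solution operator of the homogeneous equation is bounded in $[\,\cdot\,]_\mu$ for all $-1/2\le\mu\le1$. The source contributes $(P_nM|_{V_n})^{-1}f$ to $U_{tt}$. By Lemma 4(iii), this has $H^\mu$ norm $\lesssim|f|_{\mu+1}$. Duhamel's formula finishes the proof. ∎

### 4.3 Closing the estimate

**Proposition 7.** *There is $T>0$, depending only on $\sigma,r,R$, such that every Galerkin solution exists on $[0,T]$ with $\mathcal N\le C_0$ and $|h|_6\le\delta/2$. If $r=11/2$, then also $\|\partial_t^3Q\|_1\le C_0$.*

*Proof.* For $j=0,1,2$, equation (9) and Lemma 5(a) give

$$\big|P_nM\partial_t^{j+2}h-\sigma P_n(a:\nabla^2\partial_t^jh)\big|_{r-1/2-3j/2}\le\Lambda(\mathcal N_-+\|Z\|_{9/2}).$$

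By Lemma 4, this has the following consequence.

> $(*)$ Up to the error in Lemma 5(a), the full norms of $\partial_t^jh$ and $\partial_t^{j+2}h$ bound each other. Either one also bounds the full norm of $\partial_t^jQ$.

*Step 1: the initial time.* At $t=0$, the full norms of $h,h_t,Z$ are at most $C_0$. For $j=0,1,2$ in turn, $(*)$ bounds $\partial_t^{j+2}h$ and $\partial_t^jQ$, and then Lemma 5(b) bounds $\partial_t^{j+1}Z$. Thus $\mathcal N(0)\le C_0$.

Now suppose the solution exists on $[0,T]$ with $\mathcal N\le K$. We show that $\mathcal N\le C_0$ if $T$ is small in terms of $K$. The constants $C_0$ will not depend on $K$.

*Step 2: the lower norms.* Consecutive exponents in each row defining $\mathcal N$ differ by at most $3/2$. So if $f$ has full exponent $m$ and is not last in its row, interpolation gives

$$\|f(t)-f(0)\|_{H^{m-1/2}}\lesssim(TK)^{1/3}K^{2/3}.$$

For small $T$, it follows that $\mathcal N_-\le C_0$ and $|h|_6\le\delta/2$.

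*Step 3: the fields.* When $r=5$, we control $\nabla^hQ$ only in $H^4$. We therefore subtract a potential flow. Let

$$\phi=S_0h_t,\qquad \Psi=P_n(\nabla^h\phi)^\sharp,\qquad Y_\pm=Z_\pm-\Psi .$$

Lemma 4(i) gives

$$\|\Psi\|_{9/2}\lesssim|h_t|_4\le C_0,\qquad \|\phi\|_{13/2}+\|\Psi\|_{11/2}\lesssim|h_t|_5\le K .$$

By (8),

$$Q+\phi_t=S(-A_t\nabla\phi,\ g,\ h_{tt}-\mathcal Dh).$$

The term $h_{tt}$ cancels in the last argument. By the table in Lemma 5, the arguments are bounded in $H^{9/2}$, $H^{7/2}$ and $H^4$. Hence $\|Q+\phi_t\|_{11/2}\le\Lambda(K)$. Equation (10) becomes

$$\partial_tY_\pm+P_n(W_\mp^\sharp\cdot\nabla Y_\pm)=-P_n\Big[W_\mp^\sharp\cdot\nabla\Psi+\big(\nabla^h(Q+\phi_t)+G_t^T\nabla\phi\big)^\sharp\Big].$$

The right side is bounded by $\Lambda(K)$ in $H^{9/2}$. Pair with $Y_\pm\in V_n^3$ in $H^{9/2}(\widehat\Omega)$ and use (3). This gives $\frac d{dt}\|Y\|_{9/2}^2\le\Lambda(K)$. For small $T$, we conclude that $\|Z\|_{9/2}\le C_0$.

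*Step 4: the highest time derivatives of $h$.* Differentiate (9) three times. By Lemma 5(c), $U=\partial_t^3h$ solves (11) with $|f|_{r-7/2}\le\Lambda(K)$. Lemma 6 with $\mu=r-9/2$ gives

$$|\partial_t^3h|_{r-3}+|\partial_t^4h|_{r-9/2}\le C_0\big(1+T\Lambda(K)\big).$$

For small $T$, the right side is bounded independently of $K$.

*Step 5: the remaining norms.* By Steps 2 and 3, the errors in $(*)$ are at most $C_0$. Apply $(*)$ with $j=2,1,0$, starting from Step 4. This bounds all full norms of $h$ and $Q$. Lemma 5(b) then bounds those of $Z$. Thus $\mathcal N\le C_0$.

Choose $K$ to be twice this last constant, and then fix $T$. The bounds keep the solution in a compact subset of the domain of the ODE. A continuity argument now gives existence and the bounds on $[0,T]$.

Finally, let $r=11/2$. Equation (11) and Lemma 4(iii) give

$$|U_{tt}|_{-1/2}\le C_0([U]_1+|f|_{1/2})\le C_0 .$$

So $|\mathcal DU|_{-1/2}\le C_0$, and Lemma 5(c) gives $\|\partial_t^3Q\|_1\le C_0$. ∎

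## 5. Existence and the energy bounds

**The limit.** By the Arzelà–Ascoli theorem and compact embedding, a subsequence converges uniformly in $t$ in all the norms making up $\mathcal N_-$. The bounds of Proposition 7 pass to the limit by weak-$*$ compactness.

The convergence is strong enough to pass to the limit in every term of (9)–(10). So these equations hold without $P_n$. In particular $Q|_\Gamma=\sigma\kappa$. Since $\kappa$ is a divergence, $\int_\Gamma Q=0$, and the extra boundary term in (7) vanishes.

The limit therefore solves (5)–(6). By Sobolev embedding, it has the regularity required in Lemma 3. Hence it solves (4). At $t=0$, (6) gives $Q=q_0$.

**The flow map.** If $\xi$ is a diffeomorphism of $\widehat\Omega$ or $\overline\Omega$ with $\|\xi-\mathrm{Id}\|_{9/2}$ small, then

$$\|f\circ\xi\|_m\lesssim\|f\|_m\qquad(0\le m\le9/2).\tag{12}$$

For $m\le1$, this follows from a change of variables and interpolation. The chain rule and (2) then pass from $m-1$ to $m$.

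Let $W_0=\frac12(W_++W_-)$, and let $\xi$ be the flow of $W_0^\sharp$. For a mollification of $W_0^\sharp$, the flow equation and (12) give $\|\xi-\mathrm{Id}\|_{9/2}\le C_0T$, after decreasing $T$ if necessary. This bound survives the removal of the mollification. The flow preserves $\Omega$, because $W_0^3=0$ on $\partial\Omega$.

The map $\eta=\Phi\circ\xi$ is the flow of $u$. Both $B\circ\eta$ and $b_0\cdot\nabla\eta$ solve $f_t=(\nabla u\circ\eta)f$ with initial value $b_0$, so they agree. Thus $\eta$ and

$$v=\tfrac12(Z_++Z_-)\circ\xi,\qquad b=\tfrac12(Z_+-Z_-)\circ\xi,\qquad q=Q\circ\xi$$

solve (1). By (12), all four are bounded in $H^{9/2}$.

**The energy.** Put $D=\partial_t+W_0\cdot\nabla$, so that $\partial_t^j(f\circ\xi)=(D^jf)\circ\xi$. The bounds for $Z$ and $W$, with (2) and (12), give

$$\|\partial_t^jv\|_{9/2-j}\le C_0\quad(j\le2),\qquad \|\partial_t^3v\|_{r-4}\le C_0 .$$

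The identity $\partial_t^jb=b_0\cdot\nabla\partial_t^{j-1}v$ gives the required bounds on $\partial_t^jb$ for $1\le j\le4$. Since $\Pi$ is bounded in $C^1(\Gamma)$, the trace theorem gives

$$|\bar\partial(\Pi\bar\partial^{3-j}\partial_t^jv)|_0\le C_0\|\partial_t^jv\|_{9/2-j}\quad(j\le3),\qquad |\bar\partial(\Pi\bar\partial^3b)|_0\le C_0\|b\|_{9/2}.$$

This bounds $E_*$. If $r=11/2$, it bounds every term of $E$ except $\|\partial_t^4v\|_0$.

For that term, we show that for every $r\in[5,11/2]$,

$$\partial_t^4v\in L^\infty L^2\iff\nabla\partial_t^3Q\in L^\infty L^2,\tag{13}$$

with corresponding bounds. Let $\mathcal C=L^\infty H^1\cap W^{1,\infty}L^2$. This space is preserved by composition with $\xi^{\pm1}$ and by multiplication by the entries of $G^{\pm1}$, since these are $C^1$ in $(t,y)$. The momentum equation gives

$$\partial_t^3v+(G^T\nabla Q_{tt})\circ\xi=b_0\cdot\nabla\partial_t^2b-\big(D^2\nabla^hQ-G^T\nabla Q_{tt}\big)\circ\xi .$$

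The right side is bounded in $\mathcal C$. For its first term, use the bounds on $\partial_t^2b$ and $\partial_t^3b$. For its second term, use the table in Lemma 5. The only pressure factors in that term and its first derivatives are $\partial_t^i\nabla^{l+1}Q$ with $i\le2$ and $i+l\le3$, and these lie in $L^\infty L^2$.

Hence $\partial_t^3v\in\mathcal C$ if and only if $\nabla Q_{tt}\in\mathcal C$. Both already lie in $L^\infty H^1$, so (13) follows. Proposition 7 now gives $E\le C_0$ when $r=11/2$.

## 6. Uniqueness

Mark the solution just constructed with tildes. Suppose another strong solution agrees with it up to a time $t_0\ge0$. By continuity in time, it suffices to prove that they agree slightly beyond $t_0$. Constants in this section may depend on both solutions.

For $t$ near $t_0$, the map $\eta(t)$ is $C^1$-close to $\tilde\eta(t_0)$. So it is a diffeomorphism onto a graph domain $\Omega_t$, and the corresponding $(z_\pm,p,h)$ solves (4). By Sobolev embedding and the equations, $z_\pm$ and $\nabla h$ are Lipschitz in space and time, and $p\in L^\infty C^2$.

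Extend $\tilde z_\pm$ and $\tilde p$ across their free surface by higher-order vertical reflection. This preserves $\tilde z_\pm,\tilde p\in L^\infty C^2$ and $\partial_t\tilde z_\pm\in L^\infty C^1$. Put

$$d=h-\tilde h,\qquad w_\pm=z_\pm-\tilde z_\pm,\qquad w=\tfrac12(w_++w_-),\qquad \pi=p-\tilde p .$$

Then $\kappa-\tilde\kappa=-\operatorname{div}(\bar a\nabla d)$, where $\bar a=\int_0^1a(\nabla\tilde h+\theta\nabla d)\,d\theta$. This matrix is symmetric, uniformly positive, and Lipschitz in space and time. Define

$$\mathcal R=\frac12\sum_\pm\int_{\Omega_t}|w_\pm|^2+\sigma\langle\bar a\nabla d,\nabla d\rangle+|d|_0^2 .$$

In $\Omega_t$ we have

$$(\partial_t+z_\mp\cdot\nabla)w_\pm+\nabla\pi=-w_\mp\cdot\nabla\tilde z_\pm-\rho_\pm,\qquad \rho_\pm=\partial_t\tilde z_\pm+\tilde z_\mp\cdot\nabla\tilde z_\pm+\nabla\tilde p .$$

The functions $\rho_\pm$ and $\operatorname{div}\tilde z_\pm$ are Lipschitz in $x$ and vanish in $\tilde\Omega_t$. In $\Omega_t$, they are therefore $O(|d|)$ and are supported in a layer of thickness $|d|$. In particular,

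$$\int_{\Omega_t}\big(|\rho_\pm|^2+|\operatorname{div}w|^2+|\pi\operatorname{div}w|\big)\lesssim|d|_0^2 .$$

Let $\nu=w\cdot N$ on the top of $\Omega_t$. The normal trace theorem gives

$$|\nu|_{-1/2}\lesssim\|w\|_{L^2(\Omega_t)}+\|\operatorname{div}w\|_{L^2(\Omega_t)}\lesssim\mathcal R^{1/2}.$$

The fields $z_\pm$ are divergence free and transport $\Omega_t$. Testing the equation with $w_\pm$ therefore gives

$$\frac d{dt}\,\frac12\sum_\pm\int_{\Omega_t}|w_\pm|^2=-2\langle\pi,\nu\rangle+O(\mathcal R).\tag{14}$$

Subtract the boundary conditions of the two solutions. At $x_3=1+h$ we obtain

$$\pi=\sigma(\kappa-\tilde\kappa)+\epsilon_1,\qquad \nu=d_t+V\cdot\nabla d+\epsilon_2,$$

where $V=(\tilde u^1,\tilde u^2)|_{1+h}$ and

$$\epsilon_1=\tilde p|_{1+\tilde h}-\tilde p|_{1+h},\qquad \epsilon_2=\big(\tilde u|_{1+\tilde h}-\tilde u|_{1+h}\big)\cdot\tilde N .$$

Each $\epsilon_i$ is $d$ times a Lipschitz function, so $|\epsilon_i|_1\lesssim|d|_1$. Hence $\langle\epsilon_1,\nu\rangle=O(\mathcal R)$ and $\frac d{dt}|d|_0^2=O(\mathcal R)$. Integrating by parts in the term containing $V$, we also get

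$$2\langle\kappa-\tilde\kappa,\nu\rangle=2\langle\bar a\nabla d,\nabla(d_t+V\cdot\nabla d+\epsilon_2)\rangle=\frac d{dt}\langle\bar a\nabla d,\nabla d\rangle+O(\mathcal R).$$

With (14), this gives $\mathcal R'\lesssim\mathcal R$. Since $\mathcal R(t_0)=0$, the domains and the fields agree. So do the flow maps, and by (4) so do the pressures. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**(a)** A solution with bounded $E$ is strong. After decreasing $T'$, it is therefore the solution constructed above with $r=5$. All bounds below are uniform on $[0,T']$.

By (13) and $\int_\Gamma Q=0$, we have $\partial_t^3Q\in H^1$. Since $Q|_\Gamma=\sigma\kappa$, this gives $\partial_t^3\kappa\in H^{1/2}$. The curvature identity in Lemma 5(c) then gives $L\partial_t^3h\in H^{1/2}$.

For $0\le\mu\le4$, the map $1+L:H^{\mu+2}\to H^\mu$ is a small perturbation of $1-\Delta$, and hence an isomorphism. We already know that $\partial_t^3h\in H^2$. It follows that $\partial_t^3h\in H^{5/2}$.

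Now apply Lemma 5(a) with $j=1$ and $r=11/2$. Its proof uses only $Q=S(0,g,-\mathcal Dh)$, so it applies to the limit. Its right side is finite, because $\mathcal N_-$ for $r=11/2$ is bounded by $\mathcal N$ for $r=5$. We obtain $Q_t+S_0\partial_t^3h\in H^4$, and so $Q_t\in H^4$.

Thus $Lh_t=\kappa_t\in H^{7/2}$, and $h_t$ is bounded in $H^{11/2}$. Since $h_t$ is continuous in time with values in $L^2$, weak compactness gives $v_0^3|_\Gamma=h_t(0)\in H^{11/2}$.

For a counterexample to (B), choose $k\in H^5(\Gamma)\setminus H^{11/2}(\Gamma)$ with mean zero. Let $\psi$ be harmonic in $\Omega$, with $\partial_3\psi=k$ on $\Gamma$ and $\partial_3\psi=0$ on $\Gamma_0$. Take $v_0=\nabla\psi\in H^{11/2}(\Omega)$ and $b_0=0$. These data are admissible and $v_0|_\Gamma\in H^5$, but $v_0^3|_\Gamma=k\notin H^{11/2}$.

**(b)** Let $\beta\in H^{9/2}(\mathbb T)\setminus H^5(\mathbb T)$ be smooth away from $0$. For example, take $\beta(s)=|s|^{17/4}$ near $s=0$. The data $v_0=0$ and $b_0=(1,\beta(y_1),0)$ are admissible. Consider the Alfvén wave

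$$v=\Big(0,\ \frac{\beta(y_1+t)-\beta(y_1-t)}2,\ 0\Big),\qquad \eta=y+\int_0^tv\,ds,\qquad q=0 .$$

Then

$$b=b_0\cdot\nabla\eta=\Big(1,\ \frac{\beta(y_1+t)+\beta(y_1-t)}2,\ 0\Big),\qquad v_t=b_0\cdot\nabla b .$$

Also $\det\nabla\eta=1$, and the surface stays flat. So this is a strong solution of (1), and it is the only one by Section 6. For $0<t<1/2$, the singular points $y_1=\pm t$ are distinct in $\mathbb T$. Hence $v(t)|_\Gamma\notin H^5$. ∎
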